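\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Loop}{Loop}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
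\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Drinfeld--Grinberg--Kazhdan theorem for morphisms]{The Drinfeld--Grinberg--Kazhdan theorem for morphisms and degenerate arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Drinfeld--Grinberg--Kazhdan theorem, in the form given by Chiu for arbitrary residue fields, from schemes to morphisms. The morphism only has to be smooth at the generic point of the arc, so arcs inside the singular locus are allowed. We show that this hypothesis is necessary for varieties in characteristic $0$ but not in general, and we find the necessary and sufficient condition in every characteristic. In characteristic $0$ we also construct a minimal formal model for every rational arc, degenerate or not.
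\end{abstract}

\maketitle

\section*{Introduction}

The local structure of the arc space $X_\infty$ of a variety $X$ at an arc $\alpha$ depends strongly on whether the generic point $\alpha(\eta)$ is a smooth point of $X$. If it is, and $\alpha$ is rational over the ground field $k$, then the formal neighborhood $(X_\infty,\alpha)$ is the product of a finite-dimensional germ and an infinite-dimensional disc. This is the theorem of Grinberg, Kazhdan and Drinfeld \cite{GK00,Dri02}. The main theorem of Chiu \cite{Chi25} removes the rationality assumption. For $k$ perfect and $\beta\notin(\Sing X)_\infty$ it provides a locally closed subscheme $V\ni\beta$, a scheme $Z$ of finite type and a map $\mu\colon V\to Z\times\A^\N$. For every $\alpha\in V$, the formal neighborhoods of $\alpha$ and $\mu(\alpha)$ agree after a finite separable extension of coefficient fields.

Arcs contained in $\Sing X$ are called \emph{degenerate}. They never have a finite-dimensional model \cite{BS17,CdFD22}. We include them by making the theorem relative. Let $\varphi\colon X\to Y$ be a morphism of $k$-schemes. By a \emph{formal $Y_\infty$-scheme of finite presentation} we mean
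\begin{equation}\label{eq:model}
\fZ=\Spf B_\infty[u_1,\dots,u_a][[v_1,\dots,v_d]]/(p_1,\dots,p_b),
\end{equation}
where $\Spec B_\infty$ is the arc space of an affine open $\Spec B\subset Y$. We say that $\varphi$ \emph{has a finite model at} $\alpha\in X_\infty$ if $(X_\infty,\alpha)$ is isomorphic over $Y_\infty$ to the formal neighborhood of a point of $\fZ\times\A^I$, for some such $\fZ$ and some set $I$. Write $\cP=(\A^1)_\infty$, so that $\cP^n\simeq\A^\N$ for $n\ge1$.

\begin{introtheorem}\label{A}
Let $k$ be a ring and $\varphi\colon X\to Y$ a morphism of $k$-schemes which is locally of finite presentation. Let $\beta\in X_\infty$ and assume that $\varphi$ is smooth of relative dimension $n$ at $\beta(\eta)$. Then there exist a subscheme $V\ni\beta$, cut out by finitely many equations in an affine open of $X_\infty$, a formal $Y_\infty$-scheme $\fZ$ of finite presentation, and an isomorphism over $Y_\infty$
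\[
\mu\colon (X_\infty)^\wedge_V\xrightarrow{\ \sim\ }\fZ\times\cP^n,
\]
where the source is the completion along $V$. In particular $(X_\infty,\alpha)\simeq(\fZ\times\cP^n,\mu(\alpha))$ for all $\alpha\in V$. If $Y=\Spec k$, then $\fZ$ is the completion of a finitely presented $k$-scheme along a closed subscheme.
\end{introtheorem}

The case $Y=\Spec k$ gives Chiu's theorem, with no extension of coefficient fields and no assumption on $k$. If $Y$ is singular at $\varphi(\beta(\eta))$, then $\beta$ is degenerate, and the theorem says that its formal neighborhood comes from $Y_\infty$ up to finitely many equations. For instance, every arc on a generic determinantal variety is reduced in this way to the constant arc on its transversal singularity (Example~\ref{ex:det}).

The proof in Section~\ref{s:dgk} follows Drinfeld's. We insert an extra factor $t$ so that Newton's iteration converges $t$-adically. Iterations of this kind underlie the work of Bouthier, Ng\^o and Hauser--Woblistin on the absolute case \cite{Bou20,Ngo17,HW21}. The question of a relative theorem is attributed to Fern\'andez de Bobadilla by Petrov \cite{Pet15}, who studies other formulations for nondegenerate rational arcs and special classes of morphisms. Generically finite morphisms of smooth varieties were treated by Ein and Musta\c t\u a \cite{EM07}.

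Most of this paper concerns the converse. For varieties in characteristic $0$, the hypothesis of Theorem~\ref{A} is necessary at every single arc.

\begin{introtheorem}\label{B}
Let $\varphi\colon X\to Y$ be a morphism of schemes locally of finite type over a perfect field $k$, and let $\alpha\in X_\infty$. Assume that either
\begin{enumerate}
\item $\chr k=0$ and $Y$ is reduced at $\varphi(\alpha(\eta))$, or
\item $Y$ is smooth at $\varphi(\alpha(\eta))$.
\end{enumerate}
Then $\varphi$ has a finite model at $\alpha$ if and only if $\varphi$ is smooth at $\alpha(\eta)$.
\end{introtheorem}

For $Y=\Spec k$ this is the converse of Chiu, de Fernex and Docampo \cite{CdFD22} mentioned above. One would like to drop assumptions (1) and (2), but the statement then becomes false. It fails for varieties in every positive characteristic, and for nonreduced schemes in characteristic $0$ (Section~\ref{ss:examples}). The general answer is the following.

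\begin{introtheorem}\label{C}
Let $\varphi\colon X\to Y$ be a morphism of schemes locally of finite type over a perfect field $k$.
\begin{enumerate}
\item The morphism $\varphi$ has a finite model at $\alpha\in X_\infty$ if and only if it is finitely obstructed at $\alpha$. If $\chr k>0$, this holds if and only if $\varphi$ is formally smooth on loops at $\alpha$. (See Definition~\ref{d:obstructed} for both notions.)
\item Let $\xi\in X$. Then $\varphi$ has a finite model at every arc $\alpha$ with $\alpha(\eta)=\xi$ if and only if
\begin{itemize}
\item $\varphi$ is smooth at $\xi$, in case $\chr k>0$;
\item $(\varphi^*\Omega_{Y/k})_\xi\to\Omega_{X/k,\xi}$ is injective and $\Omega_{X/Y,\xi}$ is free, in case $\chr k=0$.
\end{itemize}
\end{enumerate}
\end{introtheorem}

Part (2) thus determines the weakest hypothesis on the generic point of an arc which guarantees a finite model. In characteristic $0$ this hypothesis does not even imply flatness. Outside the smooth locus of $\varphi$ we construct models one arc at a time, and we do not claim that a single model serves on a whole stratum.

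Finally we return to a single scheme. A formal scheme over $k$ has a \emph{smooth factor} if it is of the form $\cZ\times\Spf k[[z]]$. Chiu and Hauser \cite{CH23} proved in characteristic $0$ that the formal neighborhood of the constant arc at $x\in X(k)$ has a smooth factor if and only if $(X,x)$ has one. For a nonconstant arc they split off one smooth factor and asked whether there are more. We show that there are infinitely many, and that all of them can be removed at once.

\begin{introtheorem}\label{D}
Let $X$ be locally of finite type over a field $k$ of characteristic $0$, and let $\alpha\in X_\infty(k)$ be any arc. Then
\[
(X_\infty,\alpha)\simeq\cZ_\alpha\times(\A^I,0),\qquad I=\emptyset\ \text{ or }\ I=\N,
\]
where $\cZ_\alpha$ is the formal neighborhood of a rational point on a $k$-scheme and has no smooth factor. Such a $\cZ_\alpha$ is unique up to isomorphism, and it is Noetherian if and only if $\alpha$ is nondegenerate. We have $I=\emptyset$ if and only if $\alpha$ is constant and $(X,\alpha(0))$ has no smooth factor.
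\end{introtheorem}

\section{Preliminaries}

In this section and the next, $k$ is an arbitrary ring.

\subsection{Arc spaces and completions}

For $X=\Spec R$ we have $X_\infty=\Spec R_\infty$, and $X_\infty(A)=X(A[[t]])$ for every $k$-algebra $A$. We write the universal arc as $r\mapsto\sum_j r^{(j)}t^j$. For general $X$, the arcs with center $\alpha(0)$ in an open $U\subset X$ form the open subscheme $U_\infty$. So in all our theorems we may assume that $X$ and $Y$ are affine. If $\tau$ is a point of a scheme $T$, we write $k_\tau$ for its residue field and $(T,\tau)=\varinjlim_r\Spec\cO_{T,\tau}/\fm_\tau^r$ for its formal neighborhood.

We regard formal schemes as functors. For a $B_\infty$-algebra $A$, the $A$-points of \eqref{eq:model} are the common zeros $(u,v)\in A^{a+d}$ of the $p_i$ with all $v_j$ nilpotent. Thus $\fZ$ is the union of the spectra of the rings $B_\infty[u][[v]]/((p)+(v)^r)$, and its points and formal neighborhoods are defined through these. A function on $\fZ$ is a compatible system of elements of these rings. By lifting it successively modulo $(v)^r$, we see that it comes from $B_\infty[u][[v]]$. Hence the zero locus of finitely many functions on $\fZ$ is again of the form \eqref{eq:model}.

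\subsection{Weierstrass polynomials over arbitrary rings}

Let $A$ be a ring. A series $h=\sum h_it^i\in A[[t]]$ has \emph{reduced order $d$} if $h_0,\dots,h_{d-1}$ are nilpotent and $h_d$ is a unit. A \emph{Weierstrass polynomial} of degree $d$ is a monic polynomial of degree $d$ and reduced order $d$. We recall the following standard facts.

\begin{lemma}\label{l:weierstrass}
\begin{enumerate}
\item A Weierstrass polynomial $q$ of degree $d$ is a nonzerodivisor in $A[[t]]$. Every series is uniquely of the form $qs+r$ with $s\in A[[t]]$ and $r\in A[t]_{<d}$.
\item A series has reduced order $d$ if and only if it lies in $qA[[t]]^\times$ for a Weierstrass polynomial $q$ of degree $d$. This $q$ is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t^d-q$ is nilpotent, $q$ divides a power of $t$ in $A[t]$. So $q$ is a nonzerodivisor and $A[[t]]/(q)=A[t]/(q)$, which gives (1).

In (2) the ``if'' part is clear. Let $h=h_-+t^dv$, where $v$ is a unit and the coefficients of $h_-\in A[t]_{<d}$ generate a nilpotent ideal $\mathfrak n$. The $A$-linear map $A[[t]]\oplus A[t]_{<d}\to A[[t]]$, $(s,r)\mapsto hs+r$, differs from the bijection $(s,r)\mapsto t^dvs+r$ by a map with image in $\mathfrak nA[[t]]$. It is therefore bijective, so $t^d=hs+r$ for a unique pair $(s,r)$. Modulo $\mathfrak n$ we have $r=0$ and $s=v^{-1}$. Hence $q=t^d-r$ is the unique solution.
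\end{proof}

\section{A relative Drinfeld--Grinberg--Kazhdan theorem}\label{s:dgk}

\subsection{Comparison with a complete intersection}\label{ss:setup}

Let $Y=\Spec B$, let $X=\Spec R$ be finitely presented over $Y$, and let $\xi\in X$. We do not yet assume that $\varphi$ is smooth at $\xi$. Choose a finite presentation of $R$ over $B$, and let $m$ be the rank of its Jacobian matrix at $\xi$. After reordering variables and equations we have
\[
R=B[x_1,\dots,x_n,y_1,\dots,y_m]/(f_1,\dots,f_m,g_1,\dots,g_c),
\]
where the determinant $\delta$ of $D=(\partial f_i/\partial y_j)$ does not vanish at $\xi$. We view $f$ and $g$ as column vectors and put
\[
W=\Spec B[x,y]/(f),\qquad \fa=(g_1,\dots,g_c)\subset\cO(W).
\]
Thus $X=V(\fa)\subset W$, and $W\to Y$ is smooth of relative dimension $n$ at $\xi$.

\begin{lemma}\label{l:smooth}
The morphism $\varphi$ is smooth at $\xi$ if and only if $\fa_\xi=0$.
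\end{lemma}

\begin{proof}
The condition is clearly sufficient. If $\varphi$ is smooth at $\xi$, the conormal sequence of $X\subset\A^{n+m}_Y$ is split exact there. So $f_1,\dots,f_m$ span the fiber of the conormal module at $\xi$, and Nakayama's lemma gives $\fa_\xi=0$.
\end{proof}

Fix $h_0\in B[x,y]$ and $d\ge0$. Put $h=h_0\delta$ and $C=h_0\adj(D)$, so that $CD=DC=h\cdot\mathrm{Id}$. Let $\fW$ be the completion of $W_\infty$ along the subscheme
\begin{equation}\label{eq:stratum}
h^{(0)}=\dots=h^{(d-1)}=0,\qquad h^{(d)}\neq0 .
\end{equation}
If $A$ is a $B_\infty$-algebra, then $A[[t]]$ is a $B$-algebra, and
\[
\fW(A)=\{(x,y)\in A[[t]]^{n+m}\mid f(x,y)=0,\ h(x,y)\text{ has reduced order }d\}.
\]

\subsection{Construction of the model}

For a $B_\infty$-algebra $A$, consider triples $(q,\bar x,\bar y)$, where $q$ is a Weierstrass polynomial of degree $d$, $\bar x\in A[t]_{\le 2d}^n$ and $\bar y\in A[t]^m_{\le d}$. A bar over a function will denote its value at $(\bar x,\bar y)$. Let $\fZ(A)$ be the set of triples satisfying
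\begin{equation}\label{eq:Z}
\bar h\in qA[[t]]^\times,\qquad \bar C\bar f\in tq^2A[[t]]^m .
\end{equation}

\begin{lemma}\label{l:Z}
The functor $\fZ$ is a formal $Y_\infty$-scheme of finite presentation. If $B=k$, it is the completion of a finitely presented $k$-scheme along a closed subscheme.
\end{lemma}

\begin{proof}
Let $u$ stand for the coefficients of $\bar x$ and $\bar y$, and $v$ for the $d$ lower coefficients of $q$. Over each ring $B_\infty[u,v]/(v)^r$, divide $\bar h$ by $tq$ and $\bar C\bar f$ by $tq^2$. The remainders are compatible as $r$ varies. So they define a polynomial $\rho$ and a vector of polynomials $\rho'$, with coefficients in $B_\infty[u][[v]]$. Let $\rho_d$ be the coefficient of $t^d$ in $\rho$. Conditions \eqref{eq:Z} say that $\rho=\rho_dq$, that $\rho'=0$, and that $\rho_d$ is invertible. The last condition costs one more variable and one more equation. If $B=k$, then $\bar h$ and $\bar C\bar f$ are polynomials in $t$, so all the equations are polynomial.
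\end{proof}

\subsection{The product decomposition}

\begin{proposition}\label{p:product}
There is an isomorphism $\fZ\times\cP^n\simeq\fW$ over $Y_\infty$. For every $N$, the image of $(z,\chi)$ modulo $t^N$ depends only on $z$ and on $\chi$ modulo $t^N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:weierstrass}, $\fW(A)$ is the disjoint union, over all Weierstrass polynomials $q$ of degree $d$, of the subsets where $h(x,y)\in qA[[t]]^\times$. Fix $q$. Every $(x,y)\in A[[t]]^{n+m}$ is uniquely of the form
\[
x=\bar x+tq^2\chi,\qquad y=\bar y+tq\theta,
\]
with $\deg\bar x\le2d$, $\deg\bar y\le d$, $\chi\in A[[t]]^n$ and $\theta\in A[[t]]^m$. Since $h(x,y)\equiv\bar h$ modulo $tq$, we have $h(x,y)\in qA[[t]]^\times$ if and only if $\bar h=qv$ for a unit $v$. Assume this. Taylor expansion gives
\[
f(x,y)=\bar f+tq\bar D\theta+tq^2\,\overline{\partial_xf}\,\chi+t^2q^2H(\chi,\theta),
\]
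where $H$ is a vector of polynomials over $A[[t]]$ depending only on $(q,\bar x,\bar y)$. Hence
\[
\bar Cf(x,y)=\bar C\bar f+tq^2\bigl(v\theta+\bar C\,\overline{\partial_xf}\,\chi+t\bar CH(\chi,\theta)\bigr).
\]
The matrix $\bar C$ is injective on $A[[t]]^m$, because $\bar D\bar C=qv\cdot\mathrm{Id}$. So $f(x,y)=0$ if and only if $\bar C\bar f=tq^2E$ for some, necessarily unique, $E\in A[[t]]^m$, and
\[
\theta=-v^{-1}\bigl(E+\bar C\,\overline{\partial_xf}\,\chi+t\bar CH(\chi,\theta)\bigr).
\]
Of the coefficients of $\chi$ and $\theta$, the coefficient of $t^j$ on the right involves only $\chi_0,\dots,\chi_j$ and $\theta_0,\dots,\theta_{j-1}$. Thus for each $(q,\bar x,\bar y)\in\fZ(A)$ and each $\chi$ there is exactly one solution $\theta$, and its class modulo $t^N$ depends on $\chi$ only modulo $t^N$. All steps are functorial in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
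Apply Section~\ref{ss:setup} to $\xi=\beta(\eta)$. By Lemma~\ref{l:smooth} we can choose $h_0$ with $h_0(\xi)\ne0$ and $h_0\fa=0$ in $\cO(W)$. Then $d=\ord_\beta h$ is finite. Define $V\subset X_\infty$ by \eqref{eq:stratum}. For $w\in\fW(A)$ we have $h(w)g(w)=0$, and $h(w)$ is a nonzerodivisor, so $g(w)=0$. Therefore $(X_\infty)^\wedge_V=\fW$. We conclude by Lemma~\ref{l:Z} and Proposition~\ref{p:product}.
\end{proof}

For the converse direction we will need the following consequence.

\begin{corollary}\label{c:truncated}
For every $N$, the locus $g\equiv0\bmod t^N$ in $\fW$ is isomorphic over $Y_\infty$ to $\fZ_N\times\cP^n$, where $\fZ_N$ is a formal $Y_\infty$-scheme of finite presentation.
\end{corollary}

\begin{proof}
Separating the first $N$ coefficients of $\chi$ gives $\fW\simeq(\fZ\times\A^{nN})\times\cP^n$. By Proposition~\ref{p:product}, the finitely many functions $g_i^{(j)}$ with $j<N$ come from $\fZ\times\A^{nN}$.
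\end{proof}

\begin{remark}
In general $\fZ$ cannot be replaced by a finitely presented $Y_\infty$-\emph{scheme}. Such a scheme is pulled back from a jet scheme $Y_r$, so whether a deformation of $\varphi\circ\alpha$ lifts to $X$ would depend only on its $r$-jet. Take $\varphi\colon\A^2\to\A^2$, $(x,y)\mapsto(x,xy)$, over a field, and $\alpha=(t,0)$. Over $k[\eps]/(\eps^{r+3})$ the deformation $(t-\eps,0)$ lifts. The deformation $(t-\eps,\eps t^{r+1})$ does not, as one sees by setting $t=\eps$.
\end{remark}

\section{On the existence of finite models}

In this section $k$ is a perfect field, $X$ and $Y$ are affine of finite type over $k$, and $\alpha\in X_\infty$. We use the notation of Section~\ref{ss:setup} for $\xi=\alpha(\eta)$.

\subsection{The obstruction space}

Let $K$ be an algebraic closure of $k_\alpha$ and put $F=K((t))$. A \emph{test ring} is a local $K$-algebra $(A,\fm)$ with residue field $K$ and $\fm$ nilpotent. It need not be Noetherian. An ideal $J\subset\fm$ is \emph{small} if $\fm J=0$.

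Let $A_0$ be a local $k$-algebra with nilpotent maximal ideal and residue field $k_\alpha$. Since $k$ is perfect, $A_0$ has a coefficient field containing $k$. Choosing one, we obtain a test ring $A_0\otimes_{k_\alpha}K$ which is free over $A_0$.

Let $\Def_X(A)\subset X(A[[t]])$ and $\Loop_X(A)\subset X(A((t)))$ be the sets of points reducing to $\alpha$ under $A\to K$. We use the same notation for $W$, and for $Y$ with the arc $\varphi\circ\alpha$. Elements of $\Def_X(A)$ are the same as $k$-morphisms $\Spec A\to(X_\infty,\alpha)$ extending the given $K$-point. The ring $A((t))$ is local with nilpotent maximal ideal and residue field $F$.

\begin{definition}\label{d:obstructed}
We say that $\varphi$ is \emph{finitely obstructed} at $\alpha$ if there is an integer $b$ with the following property. Let $J$ be a small ideal of a test ring $A$, let $\gamma\in\Def_X(A/J)$, and let $\gamma'\in\Def_Y(A)$ lift $\varphi\circ\gamma$. Then there is a subspace $J'\subset J$ of dimension at most $b$ such that $\gamma$ has a lift to $\Def_X(A/J')$ lying over $\gamma'\bmod J'$.

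We say that $\varphi$ is \emph{formally smooth on loops} at $\alpha$ if for every surjection $A\to A'$ of test rings the map $\Loop_X(A)\to\Loop_X(A')\times_{\Loop_Y(A')}\Loop_Y(A)$ is surjective.
\end{definition}

Both notions are intrinsic, but we study them through $W$. Call $G\in K[[t]]^c$ an \emph{obstruction} if $g(w)=\eps G$ for some test ring $A$, some $w\in\Def_W(A)$ and some nonzero $\eps\in\fm$ with $\fm\eps=0$. Let $\Ob_\alpha\subset K[[t]]^c$ be the $K$-span of all obstructions.

\begin{lemma}\label{l:tangent}
Let $J\subset A$ be small. If $w,w'\in\Loop_W(A)$ have the same images in $\Loop_Y(A)$ and in $\Loop_W(A/J)$, then $g(w)=g(w')$.
\end{lemma}

\begin{proof}
The coordinates $(x,y)$ of $w'$ and $w$ differ by some $v\in J((t))^{n+m}$. As $\fm J=0$, we have $P(w')-P(w)=\nabla P(\alpha)\cdot v$ for all $P\in B[x,y]$, where $\nabla$ is the gradient in $(x,y)$. This vanishes for $P=f_i$. By the choice of $m$, each $\nabla g_j(\alpha)$ is an $F$-linear combination of the $\nabla f_i(\alpha)$.
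\end{proof}

\begin{theorem}\label{t:criterion}
The following are equivalent:
\begin{enumerate}
\item $\varphi$ has a finite model at $\alpha$;
\item $\varphi$ is finitely obstructed at $\alpha$;
\item $\dim_K\Ob_\alpha<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). View $\gamma$ as an $A/J$-point of $\fZ\times\A^I$, with $\fZ$ as in \eqref{eq:model}. Make $A$ a $B_\infty$-algebra through $\gamma'$, and lift all the other coordinates of $\gamma$ to $A$ arbitrarily. The values of $p_1,\dots,p_b$ lie in $J$. Take $J'$ to be their span.

(2)$\Rightarrow$(3). Let $G_1,\dots,G_r$ be linearly independent obstructions, realized by $(A_i,w_i,\eps_i)$. Over $A=A_1\times_K\dots\times_KA_r$ the $w_i$ define $w\in\Def_W(A)$ with $g(w)=\sum\eps_iG_i$. By linear independence, the coefficients of $g(w)$ span the small ideal $J=\bigoplus K\eps_i$. Apply (2) to $w\bmod J$ and the image of $w$ in $\Def_Y(A)$. This gives $J'$ and a lift $w'\in\Def_X(A/J')$. By Lemma~\ref{l:tangent}, $g(w)=g(w')=0$ over $A/J'$. So $J'=J$ and $r\le b$.

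(3)$\Rightarrow$(1). Choose $N$ with $\Ob_\alpha\cap\, t^NK[[t]]^c=0$. We claim that if $w\in\Def_W(A)$ and $g(w)\equiv0\bmod t^N$, then $g(w)=0$. Otherwise the coefficients of $g(w)$ generate a nonzero ideal $J\subset\fm$. As $\fm J\ne J$, there is a hyperplane $H\subset J$ containing $\fm J$. Over $A/H$ we get $g(w)=\eps G$ with $0\neq G\in t^NK[[t]]^c$, a contradiction.

Let $\cO=\cO_{W_\infty,\alpha}$, with maximal ideal $\fM$, and let $\mathfrak c$ be the ideal generated by the $g_i^{(j)}$ with $j<N$. Apply the claim to the universal arc over $\cO/(\mathfrak c+\fM^r)\otimes_{k_\alpha}K$. It shows that $g_i^{(j)}\in\mathfrak c+\fM^r$ for all $i,j,r$. Thus $X_\infty$ and the locus $g\equiv 0\bmod t^N$ in $W_\infty$ have the same formal neighborhood at $\alpha$. Now use Corollary~\ref{c:truncated} with $h_0=1$ and $d=\ord_\alpha\delta$.
\end{proof}

Call a test ring \emph{graded} if it has a grading $A=A_0\oplus\dots\oplus A_e$ with $A_0=K$. Gradings allow us to turn one loop into infinitely many obstructions.

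\begin{lemma}\label{l:graded}
If $g(w)\ne0$ for some graded test ring $A$ and some $w\in\Loop_W(A)$, then $\varphi$ has no finite model at $\alpha$.
\end{lemma}

\begin{proof}
Let $j$ be the least degree in which $g(w)$ has a nonzero component. Then $j\ge1$. Divide $A$ by $A_{>j}$ and by a hyperplane of $A_j$ which misses some coefficient of this component. Now $g(w)=\eps G$, where $\eps$ spans $A_j$ and $0\ne G\in F^c$. Let $\sigma_a$ be the $F$-algebra automorphism of $A((t))$ which multiplies $A_i((t))$ by $t^{ai}$. The $k$-algebra $\cO(W)$ is finitely generated, and the component of $w$ of degree $0$ is $\alpha$. So $\sigma_a(w)\in\Def_W(A)$ for $a\gg0$. Hence $t^{aj}G\in\Ob_\alpha$ for all $a\gg0$, and Theorem~\ref{t:criterion} applies.
\end{proof}

\subsection{Morphisms to reduced schemes}

To prove Theorem~\ref{B} we move $\alpha(\eta)$ out of $X$ along a curve in $W$. This curve may only be parametrized over a ramified extension of $F$, so we add up its conjugates over a suitable test ring. We check nonvanishing by describing linear forms on that ring through symmetric polynomials, a device going back to Feigin and Stoyanovsky \cite{FS93}.

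\begin{proof}[Proof of Theorem~\ref{B}]
If $\varphi$ is smooth at $\xi$, apply Theorem~\ref{A}. Assume it is not, so that $\fa_\xi\ne0$. Let $S$ be the local ring of $W\otimes_kF$ at the $F$-point given by $\alpha$. It is faithfully flat over $\cO_{W,\xi}$, and any $F$-algebra map $S\to A((t))$ gives an element of $\Loop_W(A)$. By Lemma~\ref{l:graded}, it suffices to find such a map which does not kill $g$, with $A$ graded.

In case (2), $W$ is smooth over $k$ at $\xi$, so $\widehat S\simeq F[[z_1,\dots,z_r]]$. Take $A=K[z]/(z)^N$ with $N\gg0$.

In case (1), $\cO_{W,\xi}$ is reduced, so some $g_i$ is not nilpotent in $S$. Let $\mathfrak p$ be maximal among the primes of $S$ not containing $g_i$. Then $\dim S/\mathfrak p=1$. Normalizing and completing $S/\mathfrak p$ gives a local $F$-algebra map $\gamma\colon S\to F'[[s]]$, with $F'/F$ finite and $\gamma(g_i)\ne0$. Its image lies in $F+sF'[[s]]$. Write
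\[
\gamma(g)=bs^N+(\text{higher powers of }s),\qquad 0\ne b\in(F')^c,\quad N\ge1 .
\]
By Puiseux's theorem, $F'=K((z))$ with $z^e=t$. Below, $\zeta$ runs over the $e$-th roots of unity.

Take variables $s_0,s_1,\dots$ of degree $1$ and put $s(z)=\sum s_iz^i$. Let $A$ be the quotient of $K[s_0,s_1,\dots]$ by all forms of degree $>N$ and by the coefficients of $s(z)s(\zeta z)$ for $\zeta\ne1$. This is a graded test ring, in which $s(\zeta z)s(\zeta'z)=0$ for $\zeta\ne\zeta'$. Therefore
\[
\pi\colon\ b_0+\sum_{j\ge1}b_js^j\ \longmapsto\ b_0+\sum_\zeta\sum_{j=1}^Nb_j(\zeta z)\,s(\zeta z)^j
\]
is an $F$-algebra map $F+sF'[[s]]\to A((z))$. Its image is invariant under $z\mapsto\zeta z$, so it lies in $A((t))$. It remains to show that $\pi\gamma(g)=\sum_\zeta b(\zeta z)s(\zeta z)^N$ is nonzero.

For $a\ge0$ consider the symmetric polynomial
\[
\psi(z_1,\dots,z_N)=(z_1^a+\dots+z_N^a)\prod_{i\ne j}\frac{z_i^e-z_j^e}{z_i-z_j}.
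\]
Comparing coefficients in $\lambda(s(z_1)\cdots s(z_N))=\psi$ defines a $K$-linear functional $\lambda$ on the forms of degree $N$ in the $s_i$. It descends to $A_N$. Indeed, for $N=1$ there are no relations, and for $N\geq 2$ the polynomial $\psi$ vanishes when $z_2=\zeta z_1$ with $\zeta\ne1$. We have
\[
\lambda(s(z)^N)=\psi(z,\dots,z)=Ne^{N(N-1)}z^{a'},\qquad a'=a+(e-1)N(N-1).
\]
Hence $\lambda(\pi\gamma(g))=Ne^{N(N-1)}\operatorname{Tr}_{F'/F}(z^{a'}b)$. The trace form is nondegenerate, so this is nonzero for some $a\in\{0,\dots,e-1\}$.
\end{proof}

\subsection{Positive characteristic}

The next proof uses polynomials which depend only on the \emph{set} of their arguments. That enough of these exist in characteristic $p$ is suggested by Koll\'ar's theorem on finite equivalence relations \cite{Kol12}. The ones we write down are affine variants of the Dickson invariants.

\begin{lemma}\label{l:charp}
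If $\chr k=p>0$, then every test ring embeds into a graded test ring.
\end{lemma}

\begin{proof}
Let $(A,\fm)$ be a test ring with $\fm^{N+1}=0$, $N\ge1$, and put $e=p^{N-1}$. Let $\Sigma$ be the symmetric algebra over $K$ on $\bigoplus_{j\ge1}\fm^{(j)}$, where $\fm^{(j)}$ is a copy of $\fm$ placed in degree $j$. For $a\in\fm$ put $a(u)=\sum_{j\ge1}a^{(j)}u^j$. Let $A'$ be the quotient of $\Sigma$ by $\Sigma_{>e}$ and by the coefficients of $(ab)(u)-a(u)b(u)$ for $a,b\in\fm$. Then $A'$ is a graded test ring, and $a\mapsto\sum_ja^{(j)}$ extends to a $K$-algebra map $\iota\colon A\to A'$. We show that $\iota$ is injective.

For $1\le r\le N$ put
\[
\psi_r(u_1,\dots,u_r)=\prod_{\substack{\nu\in\mathbb F_p^r\\ \nu_1+\dots+\nu_r=1}}(\nu_1u_1+\dots+\nu_ru_r)^{p^{N-r}},
\]
and put $\psi_r=0$ for $r>N$. Each $\psi_r$ is symmetric, homogeneous of degree $e$ and divisible by $u_1\cdots u_r$, and $\psi_1=u_1^e$. Adding the first two coordinates is a $p$-to-one map $\mathbb F_p^{r+1}\to\mathbb F_p^r$. Hence
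\begin{equation}\label{eq:psi}
\psi_{r+1}(u_1,u_1,u_2,\dots,u_r)=\psi_r(u_1,u_2,\dots,u_r)\qquad(r<N).
\end{equation}
Define a $K$-linear map $\Lambda\colon\Sigma\to A$ by $\Lambda(1)=0$ and by comparing coefficients in
\[
\Lambda\bigl(a_1(u_1)\cdots a_r(u_r)\bigr)=a_1\cdots a_r\,\psi_r(u_1,\dots,u_r).
\]
It vanishes in all degrees other than $e$. It sends $\bigl((ab)(u_1)-a(u_1)b(u_1)\bigr)a_2(u_2)\cdots a_r(u_r)$ to
\[
aba_2\cdots a_r\bigl(\psi_r(u_1,\dots,u_r)-\psi_{r+1}(u_1,u_1,u_2,\dots,u_r)\bigr).
\]
This is zero by \eqref{eq:psi} if $r<N$, and because $\fm^{N+1}=0$ if $r\ge N$. So $\Lambda$ descends to $A'$. Finally $\Lambda(\iota(a))=a$ for all $a\in\fm$.
\end{proof}

\begin{remark}
For Artinian rings the lemma amounts to the triviality of the arc closure of \cite{dFEI18}. This is stated by Mallory \cite{Mal18} without restriction on the characteristic. We do not use that statement, and the restriction is needed here. In characteristic $0$, the Euler derivation shows that the element $P$ of Example~\ref{ex:omega} vanishes in every graded test ring.
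\end{remark}

\begin{theorem}\label{t:charp}
Let $\chr k>0$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ has a finite model at $\alpha$;
\item $\Loop_X=\Loop_W$;
\item $\varphi$ is formally smooth on loops at $\alpha$.
\end{enumerate}
If $\alpha$ is the constant arc at $\xi$, they imply that $\varphi$ is smooth at $\xi$.
\end{theorem}

\begin{proof}
Lemmas~\ref{l:graded} and~\ref{l:charp} give (1)$\Rightarrow$(2). If (2) holds, then $\Ob_\alpha=0$, so (1) holds by Theorem~\ref{t:criterion}. Condition (2) also implies (3), because $W\to Y$ is smooth at $\xi$.

Assume (3) and let $w\in\Loop_W(A)$. We show $g(w)=0$ by induction on the order of nilpotency of $\fm$, the case $\fm=0$ being clear. Let $J$ be the last nonzero power of $\fm$. By induction, $w\bmod J$ lies in $\Loop_X(A/J)$. By (3) it lifts to some $w'\in\Loop_X(A)$ with the same image in $\Loop_Y(A)$ as $w$. Lemma~\ref{l:tangent} gives $g(w)=g(w')=0$.

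If $\alpha$ is constant, then $k_\alpha=k_\xi$. Apply (2) to the constant loop over $\cO_{W,\xi}/\fm_\xi^r\otimes_{k_\xi}K$. We get $\fa_\xi\subset\fm_\xi^r$ for all $r$, so $\fa_\xi=0$.
\end{proof}

\subsection{Characteristic zero}

Call $\varphi$ \emph{$\Omega$-smooth} at $\xi$ if $(\varphi^*\Omega_{Y/k})_\xi\to\Omega_{X/k,\xi}$ is injective and $\Omega_{X/Y,\xi}$ is free. For a closed immersion, this says that $\cO_{Y,\xi}\to\cO_{X,\xi}$ is an \emph{evolution} in the sense of Eisenbud and Mazur \cite{EiM97}.

\begin{lemma}\label{l:omega}
The morphism $\varphi$ is $\Omega$-smooth at $\xi$ if and only if $dg_i\in\fa\,\Omega_{W/k,\xi}$ for all $i$.
\end{lemma}

\begin{proof}
We work with stalks at $\xi$. The exact sequence
\[
0\to\varphi^*\Omega_{Y/k}\to\Omega_{W/k}|_X\to\Omega_{W/Y}|_X\to0
\]
maps onto $\varphi^*\Omega_{Y/k}\to\Omega_{X/k}\to\Omega_{X/Y}\to0$. The kernel $E$ of the middle map is generated by the $dg_i$. The module $\Omega_{W/Y}|_X$ is free of rank $n$, and the fiber of $\Omega_{X/Y}$ has dimension $n$ by the choice of $m$. If $E=0$, the two sequences agree and $\varphi$ is $\Omega$-smooth. Conversely, if $\Omega_{X/Y}$ is free, then the map on the right is an isomorphism. So $E$ lies in the kernel of $\varphi^*\Omega_{Y/k}\to\Omega_{X/k}$, which is zero if $\varphi$ is $\Omega$-smooth.
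\end{proof}

\begin{theorem}\label{t:char0}
Let $\chr k=0$. If $\varphi$ is $\Omega$-smooth at $\xi$, then it has a finite model at $\alpha$. The converse holds if $\alpha$ is the constant arc at $\xi$.
\end{theorem}

\begin{proof}
Let $\varphi$ be $\Omega$-smooth at $\xi$. By Lemma~\ref{l:omega} there are $h_1\in\cO(W)$ with $h_1(\xi)\ne0$ and $\omega_{ij}\in\Omega_{W/k}$ such that $h_1\,dg_i=\sum_jg_j\omega_{ij}$. For $w\in\Def_W(A)$, the map $P\mapsto\frac{d}{dt}P(w)$ is a $k$-derivation $\cO(W)\to A[[t]]$. Pairing it with this identity gives
\[
h_1(w)\,\tfrac{d}{dt}g(w)=M(w)\,g(w),
\]
where the matrix $M(w)$ reduces to $M(\alpha)$ under $A\to K$. So every obstruction $G$ solves the same linear differential system $h_1(\alpha)G'=M(\alpha)G$, with $h_1(\alpha)\neq0$. The field of constants of $F$ is $K$, so $\dim_K\Ob_\alpha\le c$. Now apply Theorem~\ref{t:criterion}.

For the converse, let $\alpha$ be constant and put $S=\cO_{W,\xi}$. Suppose that $\varphi$ is not $\Omega$-smooth at $\xi$. By Lemma~\ref{l:omega} and Krull's intersection theorem, for $r\gg0$ some $dg_i$ is nonzero in
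\[
E=\Omega_{S/k}\otimes_SA_0,\qquad\text{where } A_0=S/(\fa+\fm_\xi^r)\otimes_{k_\xi}K .
\]
Let $A=A_0\oplus E$ with $E^2=0$. For each $j\ge0$, the map $P\mapsto P+t^j\,dP$ defines $w_j\in\Def_W(A)$ with $g(w_j)=t^jdg$. Let $J\subset E$ be the ideal generated by the $dg_i$, and divide $A$ by a hyperplane of $J$ containing $\fm J$. Then $g(w_j)=\eps t^jG$, where $0\neq G\in K^c$ does not depend on $j$. Thus $\Ob_\alpha$ has infinite dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Part (1) follows from Theorems~\ref{t:criterion} and~\ref{t:charp}. In part (2), sufficiency follows from Theorem~\ref{A} if $\chr k>0$, and from Theorem~\ref{t:char0} if $\chr k=0$. For necessity, apply Theorem~\ref{t:charp} or Theorem~\ref{t:char0} to the constant arc at $\xi$.
\end{proof}

\subsection{Examples}\label{ss:examples}

In the following examples $\varphi$ is a closed immersion, so we may take $W=Y$. The first two show that Theorem~\ref{B} fails without its assumptions.

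\begin{example}
Let $\chr k=p$ and $e=p^2$. In $\A^4$ put
\[
Y=\{x_1^e=zx_2^e+z^2x_3^e\},\qquad X=Y\cap\{x_2^e=x_3^{e+1}\}.
\]
Each coordinate ring arises from a domain by adjoining an $e$-th root of an element with nonzero $z$-derivative. So $Y$ is an integral threefold, $X$ is an integral surface, and $\varphi$ is nowhere smooth. Let $\alpha$ be the arc $x_i=0$, $z=t$. For a deformation of $\alpha$ in $Y$ over a test ring $A$, the elements $1,z,\dots,z^{e-1}$ form a basis of $A[[t]]$ over $A[[t^e]]$, since they do so modulo a nilpotent ideal. As $x_i^e\in A[[t^e]]$, the equation of $Y$ forces $x_1^e=x_2^e=x_3^e=0$. Hence $\Def_X=\Def_Y$, and $\varphi$ has a finite model at $\alpha$.
\end{example}

\begin{example}\label{ex:omega}
Let $\chr k=0$ and take the classical polynomial $P=x^5+y^5+x^2y^2$, which is not quasi-homogeneous. Put $Y=V(P_x,P_y)\subset\A^2$ and $X=Y\cap V(P)$. Since $dP=0$ in $\Omega_{Y/k}$, the morphism $\varphi$ is $\Omega$-smooth and has a finite model at every arc. But $P\ne0$ in $\cO_{Y,0}$, so $\varphi$ is not flat at the origin. Indeed, suppose that $P=aP_x+bP_y$ in $k[[x,y]]$. Comparing the coefficients of $x^5$, $y^5$ and $x^2y^2$ gives $5a_{10}=5b_{01}=1$ and $2a_{10}+2b_{01}=1$, which is impossible.
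\end{example}

The last example shows that for nonreduced $Y$ the existence of a finite model is not determined by $\alpha(\eta)$, even in characteristic $0$.

\begin{example}
Let $\chr k=0$ and $Q=x^4+y^4+zx^2y^2$. Put $Y=V(Q_x,Q_y)\subset\A^3$ and $X=Y\cap V(x^2y^2)$, and let $\alpha=(0,0,t)$. By Euler's formula, every deformation of $\alpha$ in $Y$ satisfies $Q=0$. Differentiating in $t$ gives $x^2y^2z'=0$, where $z'$ is a unit. So $\Def_X=\Def_Y$, and $\varphi$ has a finite model at $\alpha$. On the other hand, $\cO_{Y,\xi}=k(z)[x,y]/(Q_x,Q_y)$ is a graded Artinian ring in which $x^2y^2\ne0$. By Lemma~\ref{l:graded}, $\varphi$ has no finite model at the constant arc at $\xi=\alpha(\eta)$.
\end{example}

\section{On degenerate arcs}

\subsection{Reduction to a transversal singularity}

We first illustrate how Theorem~\ref{A} applies inside the singular locus.

\begin{example}\label{ex:det}
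Let $X$ be the variety of $a\times b$ matrices of rank at most $r<\min(a,b)$. Let $\beta$ be an arc such that $\beta(\eta)$ has rank $s$. It is degenerate exactly when $s<r$. We may assume that the upper left $s\times s$ block $M_1$ is invertible at $\beta(\eta)$. The formula
\[
\varphi\begin{pmatrix}M_1&M_2\\M_3&M_4\end{pmatrix}=\det(M_1)\,M_4-M_3\adj(M_1)M_2
\]
defines a morphism to the variety $Y$ of $(a-s)\times(b-s)$ matrices of rank at most $r-s$. On the locus $\det M_1\ne0$ it is the projection from $Y\times\mathrm{GL}_s\times\A^{s(a+b-2s)}$, so it is smooth at $\beta(\eta)$. Moreover $\varphi\circ\beta$ is the constant arc $0$. Thus Theorem~\ref{A} gives a finite model of $(X_\infty,\beta)$ over $(Y_\infty,0)$.
\end{example}

\subsection{Minimal formal models}

We prove Theorem~\ref{D} by integrating infinitely many vector fields at once. For a single vector field the argument is Zariski's lemma, as used in \cite{BS19,CH23}. The additional point is that the values of all vector fields form a finitely generated $k[[t]]$-module.

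Uniqueness will follow from the cancellation theorem of Bourqui and Sebag \cite[Theorem 3.1]{BS19}. It states that if $\cZ$ and $\cZ'$ are formal neighborhoods of rational points on $k$-schemes, neither has a smooth factor, and $\cZ\times(\A^I,0)\simeq\cZ'\times(\A^{I'},0)$, then $\cZ\simeq\cZ'$. In this subsection test rings are taken over $k$, with residue field $k$. The formal neighborhood of a rational point is determined by its functor on these.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $X=\Spec R\subset\A^N$, and let $\widehat\cO$ be the completion of $\cO=\cO_{X_\infty,\alpha}$ at its maximal ideal $\fM$. A \emph{vector field} is a continuous $k$-derivation $\theta$ of $\widehat\cO$, or equivalently a $k$-derivation $R_\infty\to\widehat\cO$. Through $P\mapsto\sum\theta(P^{(j)})t^j$, vector fields correspond to $k$-derivations $R\to\widehat\cO[[t]]$ along the universal arc (compare \cite[Lemma 5.1]{dFD20}). So they form a $k[[t]]$-module, and their values $\theta(\alpha)$ at $\alpha$ form a submodule $T^0$ of the tangent space $T\subset k[[t]]^N$.

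Choose vector fields $\theta_1,\dots,\theta_r$ whose values form a $k[[t]]$-basis of $T^0$. There are $e\ge0$ and a matrix $L$ over $k[[t]]$ such that $L(\sum u_i\theta_i(\alpha))=t^eu$ for all $u\in k[[t]]^r$. For a $k$-algebra $A$ and $v\in A[[t]]^N$, let $\ell(v)$ be obtained from $L(v)$ by deleting the terms of degree $<e$ and dividing by $t^e$. Then
\begin{equation}\label{eq:ell}
\ell\Bigl(\sum u_i\theta_i(\alpha)\Bigr)=u .
\end{equation}
The condition $\ell(\gamma-\alpha)=0$ on an arc $\gamma$ defines a closed subscheme of $X_\infty$. Let $\cZ_\alpha$ be its formal neighborhood at $\alpha$.

\emph{The product decomposition.} Let $(A,\fm)$ be a test ring and $u\in\fm[[t]]^r$. The sum $\theta_u=\sum u_i\theta_i$ defines a derivation $R_\infty\to\fm\otimes_k\widehat\cO$, because its value on $P^{(j)}$ involves only finitely many coefficients of $u$. It extends to a continuous $A$-linear derivation of $\varprojlim_s A\otimes_k\cO/\fM^s$, which is nilpotent since $\fm$ is. So $\exp(\theta_u)$ is an automorphism of this $A$-algebra, with inverse $\exp(\theta_{-u})$. It induces a permutation $\gamma\mapsto u\cdot\gamma$ of $\Def_X(A)$, functorially in $A$.

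If $J$ is a small ideal and $v\in J[[t]]^r$, then $\exp(\theta_{u+v})=\exp(\theta_u)+\theta_v$. Hence
\[
(u+v)\cdot\gamma=u\cdot\gamma+\sum v_i\theta_i(\alpha).
\]
Fix $\gamma\in\Def_X(A)$, and consider the map $\Phi(u)=\ell(u\cdot\gamma-\alpha)$ from $\fm[[t]]^r$ to itself. By \eqref{eq:ell} it satisfies $\Phi(u+v)=\Phi(u)+v$. By induction on the order of nilpotency of $\fm$, it is bijective. So there is a unique $u$ with $u\cdot\gamma\in\cZ_\alpha(A)$. The map $\gamma\mapsto(u\cdot\gamma,u)$ is then an isomorphism
\[
(X_\infty,\alpha)\simeq\cZ_\alpha\times(\cP^r,0),
\]
with inverse $(\gamma',u)\mapsto(-u)\cdot\gamma'$. We take $I=\N$ if $r\ge1$ and $I=\emptyset$ if $r=0$.

\emph{Minimality.} Suppose that $\cZ_\alpha$ has a smooth factor $\Spf k[[z]]$. Then $\partial/\partial z$ gives a vector field on $(X_\infty,\alpha)$ whose value is a nonzero tangent vector of $\cZ_\alpha$. This value lies in $T^0\cap\ker\ell$, which is zero by \eqref{eq:ell}. So $\cZ_\alpha$ has no smooth factor, and it is unique by the cancellation theorem.

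\emph{The remaining assertions.} If $\alpha$ is nondegenerate, the vector fields on $X$ span the tangent space at $\alpha(\eta)$. So $T^0$ and $T$ have the same rank. Then the tangent space $T/T^0$ of $\cZ_\alpha$ has finite dimension, and $\cZ_\alpha$ is Noetherian. Conversely, if $\cZ_\alpha$ is Noetherian, then $X\to\Spec k$ has a finite model at $\alpha$, and $\alpha$ is nondegenerate by Theorem~\ref{B}.

If $\alpha$ is not constant then, as observed in \cite{CH23}, the $t$-derivative of the universal arc is a vector field with nonzero value. So $r\ge1$. In general, $r=0$ if and only if $(X_\infty,\alpha)$ has no smooth factor. For constant $\alpha$, the theorem of Chiu and Hauser recalled in the introduction says that this holds if and only if $(X,\alpha(0))$ has none.
\end{proof}

\end{document}
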